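\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{model}{Model}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\tr}{^{\mathrm T}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\var}{var}

\title{Proximal Causal Inference in Sparse Strata:\\ Sharp Design Thresholds and Minimax Rates\\ under Confounded Outcome-Dependent Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negative control variables can remove the confounding and selection bias that a latent factor induces in a case-control or test-negative study. Existing estimators first learn at least one confounding bridge function. This cannot be done when subjects are matched or finely stratified and each stratum has bridge functions of its own. We determine exactly when the causal odds ratio can be recovered in that setting. Suppose that the latent factor has $k$ classes and that strata share nothing but the odds ratio. With $n_1$ cases and $n_0$ controls per stratum, the odds ratio is generically identified if and only if $n_0+n_1>k$. It is identified at every law if and only if $\max(1,\lfloor n_0/2\rfloor)+\max(1,\lfloor n_1/2\rfloor)>k$. For $k\ge2$, a single case therefore needs $k$ controls in the first sense and $2k$ in the second. With $2k-1$ controls, one law of the data is compatible with every odds ratio, although the proxies are complete in every stratum. The thresholds are attained by closed-form extensions of the Mantel--Haenszel estimator that estimate no nuisance function. For a general latent factor, the estimating function remains unbiased if, in each stratum, either bridge function lies in a prespecified linear span. We also derive the efficiency bound for matched designs, and show that for an unmatched sample of size $n$ spread over $J$ strata the minimax mean squared error is of order $\min(1,\,n^{-1}+J^{2k}/n^{2k+1})$. Root-$n$ estimation is thus possible with a bounded average number of subjects per stratum.
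\end{abstract}

\noindent\emph{Keywords:} incidental parameters; Mantel--Haenszel estimator; matched case-control study; minimax rate; proximal causal inference.

\section{Introduction}

A study that samples on the outcome can suffer from two biases with one source. A latent trait, such as frailty or the inclination to seek care, may confound the association between treatment and outcome, and may also influence who enters the sample. \citet{gabriel2022} derived bounds on causal effects under such confounded outcome-dependent sampling. Point identification needs more information, and negative control variables \citep{lipsitch2010} can supply it. The use of two such variables as proxies of the latent trait \citep{kuroki2014,miao2018} is known as proximal causal inference.

Proximal estimators are built from confounding bridge functions, which solve integral equations linking the proxies to the latent trait. \citet{shi2020} and \citet{cui2024} combined parametric models for these functions into multiply and doubly robust estimators, while \citet{kallus2021} and \citet{ghassami2022} estimated them nonparametrically. For outcome-dependent samples, \citet{li2024} identified a conditional odds ratio through a treatment bridge function. \citet{li2022} added an outcome bridge function and obtained a doubly robust estimator. All of these methods need at least one bridge function to be estimated consistently as a function of the measured covariates.

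That requirement conflicts with the way outcome-dependent samples are often collected. Each case is matched to a few controls on family, neighbourhood, clinic or calendar week, or the sample is cross-classified by many discrete covariates. The number of strata then grows with the sample size, and their bridge functions are incidental parameters in the sense of \citet{neyman1948}. Without latent confounding the remedy is classical. The estimator of \citet{mantel1959} and conditional logistic regression are consistent for a common odds ratio with one control per case, however much the strata differ \citep{breslow1981}. Likewise, \citet{zeng2024} estimate a homogeneous additive effect from $n$ subjects in $J$ strata with mean squared error of order $n^{-1}+J/n^2$. These methods leave untouched any confounder that varies within a stratum, a recognized weakness of sibling comparisons \citep{frisell2012}. To our knowledge, it has not been known whether they have a proximal counterpart.

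In this paper, we show that they do, and we find the exact price of the latent factor. Our first main result, Theorem~\ref{thm:design}, classifies all matched designs according to whether they identify the odds ratio when the latent factor has $k$ classes. There are two distinct thresholds, and richer proxies lower neither. Our second main result, Theorem~\ref{thm:minimax}, gives the minimax rate for unmatched samples for all $n$ and $J$. The estimators behind these results involve no fitted bridge function and no tuning parameter. They are doubly robust stratum by stratum when the latent factor is not discrete (Theorem~\ref{thm:dr}), and estimating functions of the same kind attain the efficiency bound (Theorem~\ref{thm:eff}).

Several of our tools are borrowed. Rank constraints for a discrete confounder underlie \citet{kuroki2014} and the test of \citet{miao2018}. Searching for moments that are free of incidental parameters is the functional differencing of \citet{bonhomme2012}. Independent copies of the data are used to estimate products of moments by \citet{robins2008} and \citet{bonhomme2026}, and to estimate a squared determinant by \citet{kong2020}. Lemma~\ref{lem:poly} rests on divisibility by a squared determinant, which \citet{mccormack2025} used to study unbiased tests for the rank of a table. Thresholds on group size are familiar for finite mixtures of grouped samples \citep{vandermeulen2019}. There the latent class is shared by the whole group, whereas here each subject has a class of its own and the mixture over strata is unrestricted. All proofs are in Section~\ref{supp} of the Supplementary Material.

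\section{Identification and estimation under a homogeneous odds ratio model}

\subsection{Notation and setup}

Let $A$ be a binary treatment, $Y$ a binary outcome and $S$ the indicator of selection. Subjects with $Y=1$ are cases and those with $Y=0$ are controls. Let $X$ denote the stratum, $U$ a latent factor that varies within strata, $Z$ a treatment proxy and $W$ an outcome proxy. We adopt the following model and two assumptions from \citet{li2022}.

\begin{model}[Homogeneous odds ratio]\label{mod}
For an unknown function $\eta$, $\logit P(Y=1\mid A,U,X)=\beta_0A+\eta(U,X)$.
\end{model}

\begin{assumption}[Selection]\label{a:sel}
The ratio $P(S=1\mid Y=1,A=a,U,X)/P(S=1\mid Y=0,A=a,U,X)$ does not depend on $a$.
\end{assumption}

\begin{assumption}[Proxies]\label{a:proxy}
(a) $W\indep A\mid U,X,Y,S$; (b) $Z\indep(Y,W,S)\mid A,U,X$.
\end{assumption}

Under consistency and ignorability given $(U,X)$, the parameter $\beta_0$ is a conditional causal log odds ratio. From now on all probabilities are conditional on $S=1$, and we suppose that the four values of $(A,Y)$ have positive probability given $(U,X)$. Model~\ref{mod} and Assumptions~\ref{a:sel} and~\ref{a:proxy} imply that, for any integrable $f$,
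\begin{equation}\label{eq:tilt}
E\{e^{-\beta_0AY}f(A,Z)\mid U,X,Y,W\}=\rho(U,X,Y)\,E\{f(A,Z)\mid U,X,Y=0\},
\end{equation}
where $\rho(U,X,Y)=E(e^{-\beta_0AY}\mid U,X,Y)>0$.

Except in Section~\ref{sec:dr}, we work with a categorical latent factor, as in \citet{miao2018} and \citet{shi2020}.

\begin{assumption}[Latent classes]\label{a:k}
In each stratum, $U$ takes $k$ values.
\end{assumption}

\begin{assumption}[Completeness]\label{a:comp}
The proxies take values in fixed finite sets. For every stratum $x$ and for $a,y=0,1$, the matrices $\{P(Z=z\mid A=a,U=u,X=x)\}_{z,u}$ and $\{P(W=w\mid Y=y,U=u,X=x)\}_{w,u}$ have positive entries and rank $k$.
\end{assumption}

The class probabilities, the treatment and selection mechanisms, the baseline odds and the laws of the proxies may all change arbitrarily between strata.

A \emph{matched design} consists of $N$ independent sets. For each set, a stratum $X$ is drawn from an unknown distribution. Then $n_1\ge1$ cases and $n_0\ge1$ controls are drawn independently from that stratum, and $(A,Z,W)$ is recorded for each. The stratum serves only to define the set, so it may include unmeasured traits that the members share. Write $\cP_\beta$ for the collection of laws of a matched set that arise under Model~\ref{mod} and Assumptions~\ref{a:sel}--\ref{a:comp} with $\beta_0=\beta$. A law \emph{identifies} the odds ratio if it belongs to only one $\cP_\beta$.

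\subsection{Proximal identification through bridge functions}

The treatment and outcome bridge functions of \citet{li2022} are solutions of
\begin{align}
E\{q(A,Z,X)\mid A=a,U,X,Y=0\}&=1/P(A=a\mid U,X,Y=0),\label{eq:q}\\
E\{h(A,W,X)\mid A=a,U,X,Y=0\}&=P(Y=1\mid A=a,U,X)/P(Y=0\mid A=a,U,X).\label{eq:h}
\end{align}
Those authors express $e^{\beta_0}$ as a ratio of two expectations that is correct if either equation holds. When both proxies have $k$ levels, Assumption~\ref{a:comp} makes $q$ and $h$ exist and be unique. In each stratum they are obtained by inverting $k\times k$ tables of probabilities. A stratum with a handful of subjects does not determine these tables, and other strata say nothing about them. Neither function can then be estimated consistently, and double robustness gives no protection.

\subsection{New proximal identification results}\label{sec:id}

Call a function $\Delta$ of $k+1$ subjects \emph{alternating} if it changes sign whenever two of the subjects exchange their values of $(A,Z)$ while keeping their values of $(Y,W)$. Our starting point is a probabilistic form of the fact that a table of rank $k$ has vanishing minors of order $k+1$.

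\begin{theorem}[Elimination of the nuisance parameters]\label{thm:alt}
Let $k+1$ subjects be drawn independently from one stratum, let $T=\sum_iA_iY_i$ count the treated cases among them, and let $\Delta$ be alternating and integrable. Under Model~\ref{mod} and Assumptions~\ref{a:sel}--\ref{a:k}, the mean of $e^{-\beta_0T}\Delta$, given the stratum and the outcomes, is zero.
\end{theorem}

The reason is that two of the $k+1$ subjects must share a latent class, and we need not know which two.

Take one case, indexed by $0$, and controls $1,\dots,k$. Choose functions $\phi(A,Z)$ and $\psi(W)$ with values in $\mathbb R^k$, write $\phi_i$ and $\psi_i$ for their values at subject $i$, and put
\begin{equation}\label{eq:delta}
\Delta=\det\begin{pmatrix}\phi_1&\cdots&\phi_k&\phi_0\\A_1&\cdots&A_k&A_0\end{pmatrix}\det(\psi_1,\dots,\psi_k).
\end{equation}
Here $T=A_0$, so Theorem~\ref{thm:alt} gives the closed form
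\begin{equation}\label{eq:closed}
e^{\beta_0}=-\frac{E(A_0\Delta)}{E\{(1-A_0)\Delta\}},
\end{equation}
provided that $E(A_0\Delta)\ne0$. If $\phi$ vanishes for treated subjects, then
\begin{equation}\label{eq:slope}
E(A_0\Delta\mid X)=k!\,\pi(X)\det B(X),
\end{equation}
where $\pi(X)=P(A=1\mid Y=1,X)$ and $B(X)=E(\phi\psi\tr\mid Y=0,X)$. The proviso therefore holds if $\det B(X)$ has the same nonzero sign in all strata. For $k=2$, $\phi=(1-A)(1,Z)\tr$ and $\psi=(1,W)\tr$, this means that the covariance of $Z$ and $W$ among untreated controls does not change sign.

If the sign does change, strata can cancel. With $k$ further controls we may multiply $\Delta$ by
\[
\Delta'=\det(\phi_{k+1},\dots,\phi_{2k})\det(\psi_{k+1},\dots,\psi_{2k}).
\]
Then \eqref{eq:closed} holds for $\Delta\Delta'$, and $E(A_0\Delta\Delta'\mid X)=(k!)^2\pi(X)\{\det B(X)\}^2$ is never negative. One might expect a better method to avoid this doubling. The next theorem shows that none does.

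Call a law \emph{regular} if $E(T\Delta)\ne0$ for some alternating function $\Delta$ of $k+1$ members of the set that vanishes unless exactly one of them is treated. Define $r(n)=\max(1,\lfloor n/2\rfloor)$.

\begin{theorem}[Sharp design thresholds]\label{thm:design}
Consider a matched design with $n_1$ cases and $n_0$ controls per set, and let each proxy have any fixed number of levels that is at least $k$.
\begin{enumerate}[(a)]
\item If $n_0+n_1\le k$, then $\bigcap_{\beta\in\mathbb R}\cP_\beta$ contains a nonempty open subset of the laws that are exchangeable among cases and among controls.
\item If $n_0+n_1>k$, then the regular laws are relatively open and dense in each $\cP_\beta$, and each of them identifies the odds ratio.
\item If $r(n_0)+r(n_1)>k$, then the sets $\cP_\beta$ are pairwise disjoint, so every law identifies the odds ratio. If $r(n_0)+r(n_1)\le k$, then some law belongs to $\cP_\beta$ for every $\beta\in\mathbb R$.
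\end{enumerate}
\end{theorem}

For $k=1$ the theorem recovers the sufficiency of matched pairs. For $k\ge2$ and one case per set, $k$ controls are necessary and sufficient for generic identification, and $2k$ controls for identification at every law. The allocation matters as well as the total. With $k=2$, one case and four controls always identify the odds ratio, but three cases and three controls do not. With $k=3$, the minimal designs in part~(c) are $(n_1,n_0)=(1,6)$, $(4,4)$ and $(6,1)$.

The negative statements need only finitely many types of stratum for each $\beta$. They hold for proxies with exactly $k$ levels, where both bridge functions exist and are unique in every stratum. Since $k$ is arbitrary, the assumptions of \citet{li2022} alone do not identify the odds ratio in any design with bounded set size. Treating the laws of the $N$ strata as fixed parameters does not help. The two mixing distributions behind a common law can be used as priors, and they rule out a uniformly consistent estimator.

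\subsection{A doubly robust closed-form expression without estimated bridge functions}\label{sec:dr}

We now drop Assumptions~\ref{a:k} and~\ref{a:comp}. The latent factor and the proxies are arbitrary, and $k$ is simply the dimension of $\phi$ and $\psi$ in \eqref{eq:delta}. In stratum $x$, let $\|\cdot\|$ be the $L^2$ norm among controls. Scale the components of $\phi$ and $\psi$ to have norm at most one, and suppose that $\phi$ is integrable among cases. Whenever the corresponding bridge function exists, define
\[
q_x=(1-A)\{q(0,Z,x)-1\},\qquad h_x=h(0,W,x)\,\frac{P(Y=0\mid X=x)}{P(Y=1\mid X=x)}.
\]

\begin{theorem}[Double robustness in each stratum]\label{thm:dr}
Suppose that Model~\ref{mod} and Assumptions~\ref{a:sel} and~\ref{a:proxy} hold, and let $\Delta$ be given by \eqref{eq:delta}.
\begin{enumerate}[(a)]
\item If $q$ exists and $q_x$ is a linear combination of the components of $\phi$, or if $h$ exists and $h_x$ is a linear combination of the components of $\psi$, then $E(e^{-\beta_0A_0}\Delta\mid X=x)=0$.
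\item If both functions exist and have finite norm, then
\[
|E(e^{-\beta_0A_0}\Delta\mid X=x)|\le k!\,\inf_{\alpha\in\mathbb R^k}\|q_x-\alpha\tr\phi\|\,\inf_{\gamma\in\mathbb R^k}\|h_x-\gamma\tr\psi\|.
\]
\end{enumerate}
\end{theorem}

Thus \eqref{eq:closed} remains valid if every stratum has one correct working model and $E(A_0\Delta)\ne0$. The coefficients may vary freely with $x$ and are never estimated. The correct model may be the one for $q$ in some strata and the one for $h$ in others. A measured covariate that is matched only approximately can be appended to each of $U$, $Z$ and $W$. Part~(b) then bounds the resulting bias of the estimating function by a product of two approximation errors.

\subsection{Estimation and large sample inference}

Replacing the expectations in \eqref{eq:closed} by averages over the $N$ sets gives an estimator $\hat\beta$. Suppose that \eqref{eq:closed} holds, $E(A_0\Delta)\ne0$ and $E(\Delta^2)<\infty$. By the delta method, $N^{1/2}(\hat\beta-\beta_0)$ is asymptotically normal with mean zero and variance
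\begin{equation}\label{eq:var}
E(e^{-2\beta_0A_0}\Delta^2)\big/\{e^{-\beta_0}E(A_0\Delta)\}^2.
\end{equation}

\begin{example}[A proximal Mantel--Haenszel estimator]\label{eg:mh}
Let both proxies have $k$ levels, and take $\phi=(1-A)e_Z$ and $\psi=e_W$, where $e_j$ is the $j$th unit vector. In a given stratum, let $t_{11}$ count the treated cases. Let the vector $t_{10}$ count the treated controls by $W$, and the vector $t_{01}$ the untreated cases by $Z$. Let the matrix $t_{00}$ count the untreated controls by $Z$ and $W$. By the Cauchy--Binet formula, the sum of $e^{-\beta A_0}\Delta$ over all choices of one case and $k$ controls is
\[
\det\begin{pmatrix}t_{00}&t_{01}\\t_{10}\tr&e^{-\beta}t_{11}\end{pmatrix}=e^{-\beta}t_{11}\det t_{00}-t_{10}\tr\adj(t_{00})\,t_{01}.
\]
With weights $\omega$ that depend only on stratum size, the estimator becomes
\[
e^{\hat\beta}=\frac{\sum_{\text{strata}}\omega\,t_{11}\det t_{00}}{\sum_{\text{strata}}\omega\,t_{10}\tr\adj(t_{00})\,t_{01}}.
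\]
For $k=1$, with $\omega$ the reciprocal of the stratum size, this is the estimator of \citet{mantel1959}.
\end{example}

Theorem~\ref{thm:alt} also yields an analogue of McNemar's test. The sign of an alternating function is alternating. If $\beta_0=0$, the nonzero signs of $\Delta$ across sets are therefore independent fair coin flips, and a binomial test is exact. To test $\beta_0=\beta$, first retain each set with probability $e^{-\beta A_0}/\max(1,e^{-\beta})$. These tests do not need Assumption~\ref{a:comp}, so they keep their level however weak the proxies are.

Alternating functions capture all the information in a matched design. Call a function of a set \emph{symmetric} if it is invariant to permutations of the cases and of the controls. Consider all products of an alternating function of $k+1$ members and an arbitrary function of the remaining members. Symmetrize these products, and let the entries of the vector $g$ form a basis of their span. In the next theorem, $T$ counts the treated cases in the whole set.

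\begin{theorem}[All unbiased estimating functions and the efficiency bound]\label{thm:eff}
In the setting of Theorem~\ref{thm:design}, let $n_0+n_1>k$.
\begin{enumerate}[(a)]
\item A symmetric function has mean zero under every law in $\cP_\beta$ if and only if it equals $e^{-\beta T}c\tr g$ for some vector $c$.
\item At a regular law in the relative interior of $\cP_{\beta_0}$, the efficiency bound for $\beta_0$ is $(\Gamma\tr\Omega^{-1}\Gamma)^{-1}$, where $\Gamma=E(Te^{-\beta_0T}g)$ and $\Omega=E(e^{-2\beta_0T}gg\tr)$. It is attained by the optimally weighted generalized method of moments, applied to $e^{-\beta T}g$ and started at the closed-form estimator.
\end{enumerate}
\end{theorem}

We finally return to the sampling scheme of \citet{li2022}, in which $n$ independent subjects are drawn from the selected population. Let $X$ take at most $J$ values with arbitrary probabilities, and let both proxies have $k$ levels. Write
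\[
p_{11}(x)=P(A=1,Y=1\mid X=x),\qquad p_{00}(x)=\{P(A=0,Y=0,Z=z,W=w\mid X=x)\}_{z,w}.
\]
For $\delta>0$, let $\cM$ consist of the laws that satisfy Model~\ref{mod} and Assumptions~\ref{a:sel}--\ref{a:comp} with $|\beta_0|\le1$, and with $p_{11}(x)\ge\delta$ and $|\det p_{00}(x)|\ge\delta$ for all $x$. Let $\cM_+$ be the subclass in which $\det p_{00}(x)\ge\delta$ for all $x$.

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $k\ge2$. There is $\delta_0(k)>0$ such that, for $0<\delta\le\delta_0(k)$ and all $n,J\ge1$,
\begin{align*}
\inf_{\hat\beta}\sup_{\cM}E(\hat\beta-\beta_0)^2&\asymp\min\Big(1,\ \frac1n+\frac{J^{2k}}{n^{2k+1}}\Big),\\
\inf_{\hat\beta}\sup_{\cM_+}E(\hat\beta-\beta_0)^2&\asymp\min\Big(1,\ \frac1n+\frac{J^{k}}{n^{k+1}}\Big).
\end{align*}
The implied constants depend only on $k$ and $\delta$.
\end{theorem}

In both classes, root-$n$ estimation is possible exactly when $J=O(n)$. By contrast, learning an unrestricted bridge function needs $J=o(n)$. Consistency is possible even when most strata are empty. With a binary latent factor it requires $n\gg J^{4/5}$ in general, and $n\gg J^{2/3}$ if the association between the proxies has a constant sign. The corresponding condition of \citet{zeng2024}, without latent confounding, is $n\gg J^{1/2}$.

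\section{Numerical illustration}

The figures in this section are exact calculations, not simulations. Let $k=2$ and match each case to two controls. With $\phi=(1,Z)\tr$ and $\psi=(1,W)\tr$, formula \eqref{eq:delta} reads
\[
\Delta=(W_2-W_1)\{(Z_2-Z_1)(A_0-A_1)-(A_2-A_1)(Z_0-Z_1)\}.
\]
For ease of calculation, let all strata share one law, a fact that the estimator does not use. Among controls, $P(U=1)=1/2$ and $P(A=1\mid U)=1/4+U/2$. Each proxy equals $U$ with probability $0.9$, independently of everything else. The odds of the outcome are multiplied by $4$ when $U=1$ and by $e^{\beta_0}=1/2$ when $A=1$.

A case is then treated with probability $13/27$ and a control with probability $1/2$. The ordinary Mantel--Haenszel estimator converges to $13/14$ and misses most of the effect. Table~\ref{tab} gives $E(A_0\Delta)=2/45$ and $E\{(1-A_0)\Delta\}=-4/45$, so \eqref{eq:closed} returns $1/2$.

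\begin{table}[ht]
\centering
\caption{Joint distribution of the treatment of the case and the statistic $\Delta$.}\label{tab}
\medskip
\begin{tabular}{lccc}
\hline
&$\Delta=-1$&$\Delta=0$&$\Delta=1$\\
\hline
$A_0=1$&0.01572&0.40560&0.06016\\
$A_0=0$&0.10212&0.40316&0.01323\\
\hline
\end{tabular}
\end{table}

About $19\%$ of the sets have $\Delta\ne0$. The variance \eqref{eq:var} is $53.0$, which gives a standard error of about $0.10$ with $5000$ sets. If the coding of $W$ were reversed in half of the strata, both expectations in \eqref{eq:closed} would vanish. Two further controls per case would restore the value $1/2$.

\section{Extensions}

Homogeneity is not needed for a meaningful estimand. Let the log odds ratio be an arbitrary function $\beta(U,X)$, and let $\phi$ vanish for treated subjects. The proof of Theorem~\ref{thm:alt} then gives $E\{e^{-\beta(U_0,X)A_0}\Delta\mid X\}=0$. The closed form based on $\Delta\Delta'$ therefore returns the value $\beta^*$ defined by
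\[
e^{-\beta^*}=\frac{E[\{\det B(X)\}^2E\{Ae^{-\beta(U,X)}\mid Y=1,X\}]}{E[\{\det B(X)\}^2\pi(X)]}.
\]
This is an average of $e^{-\beta(U,X)}$ over treated cases with nonnegative weights. When the effect has a constant sign, $2k$ controls per case thus recover that sign. For $k\ge2$, Theorem~\ref{thm:design}(c) shows that fewer controls cannot guarantee this.

The number of classes need only be bounded. Suppose that stratum $x$ has $k_x\le k$ classes and that the proxies are complete for them. The table of untreated controls then has rank $k_x$. With $2k$ controls, the mean of the sum of its squared minors of order $j$ is identified for each $j\le k$. The largest $j$ for which this mean is positive bounds $k_x$ almost surely, and the construction of Section~\ref{sec:id} applies with $j$ in place of $k$.

Our lower bounds concern strata that are unrelated to one another. We have not determined the optimal rate when they vary smoothly with a continuous covariate, or how the constants in Theorem~\ref{thm:minimax} depend on $k$ and on the strength of the proxies.

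\begin{thebibliography}{99}\small
\bibitem[Bonhomme(2012)]{bonhomme2012} Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.
\bibitem[Bonhomme et~al.(2026)]{bonhomme2026} Bonhomme, S., Jochmans, K., Newey, W. K. and Weidner, M. (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.
\bibitem[Boucheron et~al.(2013)]{boucheron2013} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Breslow(1981)]{breslow1981} Breslow, N. (1981). Odds ratio estimators when the data are sparse. \emph{Biometrika} 68, 73--84.
\bibitem[Bruns and Vetter(1988)]{bruns1988} Bruns, W. and Vetter, U. (1988). \emph{Determinantal Rings}. Springer.
\bibitem[Chamberlain(1987)]{chamberlain1987} Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34, 305--334.
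\bibitem[Cui et~al.(2024)]{cui2024} Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \emph{J. Am. Statist. Assoc.} 119, 1348--1359.
\bibitem[Frisell et~al.(2012)]{frisell2012} Frisell, T., \"Oberg, S., Kuja-Halkola, R. and Sj\"olander, A. (2012). Sibling comparison designs: bias from non-shared confounders and measurement error. \emph{Epidemiology} 23, 713--720.
\bibitem[Gabriel et~al.(2022)]{gabriel2022} Gabriel, E. E., Sachs, M. C. and Sj\"olander, A. (2022). Causal bounds for outcome-dependent sampling in observational studies. \emph{J. Am. Statist. Assoc.} 117, 939--950.
\bibitem[Ghassami et~al.(2022)]{ghassami2022} Ghassami, A., Ying, A., Shpitser, I. and Tchetgen Tchetgen, E. (2022). Minimax kernel machine learning for a class of doubly robust functionals with application to proximal causal inference. \emph{Proc. AISTATS}.
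\bibitem[Kallus et~al.(2021)]{kallus2021} Kallus, N., Mao, X. and Uehara, M. (2021). Causal inference under unmeasured confounding with negative controls: a minimax learning approach. arXiv:2103.14029.
\bibitem[Kong(2020)]{kong2020} Kong, Y. (2020). Dominantly truthful multi-task peer prediction with a constant number of tasks. \emph{Proc. ACM--SIAM Symp. Discrete Algorithms}.
\bibitem[Kuroki and Pearl(2014)]{kuroki2014} Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. \emph{Biometrika} 101, 423--437.
\bibitem[Li et~al.(2022)]{li2022} Li, K. Q., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2022). Doubly robust proximal causal inference under confounded outcome-dependent sampling. arXiv preprint, August 2022.
\bibitem[Li et~al.(2024)]{li2024} Li, K. Q., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Double negative control inference in test-negative design studies of vaccine effectiveness. \emph{J. Am. Statist. Assoc.} 119, 1859--1870.
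\bibitem[Lipsitch et~al.(2010)]{lipsitch2010} Lipsitch, M., Tchetgen Tchetgen, E. and Cohen, T. (2010). Negative controls: a tool for detecting confounding and bias in observational studies. \emph{Epidemiology} 21, 383--388.
\bibitem[Mantel and Haenszel(1959)]{mantel1959} Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of data from retrospective studies of disease. \emph{J. Nat. Cancer Inst.} 22, 719--748.
\bibitem[McCormack(2025)]{mccormack2025} McCormack, A. (2025). On the existence of unbiased hypothesis tests: an algebraic approach. arXiv:2506.08259.
\bibitem[Miao et~al.(2018)]{miao2018} Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.
\bibitem[Neyman and Scott(1948)]{neyman1948} Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
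\bibitem[Robins et~al.(2008)]{robins2008} Robins, J., Li, L., Tchetgen Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.
\bibitem[Rockafellar(1970)]{rockafellar1970} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\bibitem[Shi et~al.(2020)]{shi2020} Shi, X., Miao, W., Nelson, J. C. and Tchetgen Tchetgen, E. (2020). Multiply robust causal inference with double-negative control adjustment for categorical unmeasured confounding. \emph{J. R. Statist. Soc.} B 82, 521--540.
\bibitem[Vandermeulen and Scott(2019)]{vandermeulen2019} Vandermeulen, R. A. and Scott, C. D. (2019). An operator theoretic approach to nonparametric mixture models. \emph{Ann. Statist.} 47, 2704--2733.
\bibitem[Zeng et~al.(2024)]{zeng2024} Zeng, Z., Balakrishnan, S., Han, Y. and Kennedy, E. H. (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.
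\end{thebibliography}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

\section{Proofs of theorems}\label{supp}

We repeatedly use Andr\'eief's identity. If $O_1,\dots,O_j$ are independent copies of $O$, and $f$ and $f'$ take values in $\mathbb R^j$, then
\[
E[\det\{f(O_1),\dots,f(O_j)\}\det\{f'(O_1),\dots,f'(O_j)\}]=j!\det E\{f(O)f'(O)\tr\}.
\]
It follows by expanding the second determinant and using multilinearity of the first. We also use the fact that a polynomial vanishing on a nonempty open set vanishes identically.

\subsection{Proof of Theorem~\ref{thm:alt}}

By Bayes' rule and Assumption~\ref{a:sel}, the odds ratio of $A$ and $Y$ given $(U,X)$ remains $e^{\beta_0}$ after selection. With Assumption~\ref{a:proxy}(a), this shows that $P(A=a\mid U,X,Y,W)$ is proportional in $a$ to $e^{\beta_0aY}P(A=a\mid U,X,Y=0)$. By Assumption~\ref{a:proxy}(b), the law of $Z$ given $(A,U,X,Y,W)$ depends only on $(A,U,X)$. This proves \eqref{eq:tilt}.

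Condition on $X$ and on $(U_i,Y_i,W_i)$ for all $k+1$ subjects. By \eqref{eq:tilt}, the mean of $e^{-\beta_0T}\Delta$ is a positive constant times the mean of $\Delta$ under a modified law. Under that law the pairs $(A_i,Z_i)$ are independent, and the $i$th has the distribution of $(A,Z)$ among controls of class $U_i$. Since there are $k$ classes, $U_i=U_j$ for some $i\ne j$. Exchanging $(A_i,Z_i)$ with $(A_j,Z_j)$ preserves the modified law and changes the sign of $\Delta$. The mean is therefore zero. \qed

\medskip
To obtain \eqref{eq:slope}, note that when $A_0=1$ the last column of the first matrix in \eqref{eq:delta} is $(0,\dots,0,1)\tr$. Hence $A_0\Delta=A_0\det(\phi_1,\dots,\phi_k)\det(\psi_1,\dots,\psi_k)$, and Andr\'eief's identity applies. The same identity gives $E(\Delta'\mid X)=k!\det B(X)$.

\subsection{Proof of Theorem~\ref{thm:design}}

\paragraph{A matrix form of the model.}
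Represent a stratum by $P=(P_0,P_1)$, where $P_y$ is the matrix with rows indexed by $(a,z)$, columns indexed by $w$, and entries $P(A=a,Z=z,Y=y,W=w\mid X=x)$. Let $\Lambda_\beta$ be diagonal with entry $e^{\beta a}$ in row $(a,z)$. Define
\[
V_\beta=\{(FG_0\tr,\ \Lambda_\beta FG_1\tr)\}.
\]
Here $F$, $G_0$ and $G_1$ range over matrices with $k$ columns and positive entries such that $G_0$, $G_1$ and the two blocks $a=0,1$ of $F$ all have rank $k$.

The strata that satisfy our assumptions with $\beta_0=\beta$ are exactly the elements of $V_\beta$ of total mass one. In one direction, use \eqref{eq:tilt} with
\begin{align*}
F(a,z;u)&=P(A=a,Z=z\mid U=u,X=x,Y=0),\\
G_y(w;u)&=\rho(u,x,y)P(U=u,Y=y,W=w\mid X=x).
\end{align*}
In the other, the law of $(U,A,Z,Y,W)$ proportional to $e^{\beta ay}F(a,z;u)G_y(w;u)$, with $S\equiv1$, satisfies all the assumptions. Each proxy has at least $k$ levels, so the closure of $V_\beta$ contains $(FG_0\tr,\Lambda_\beta FG_1\tr)$ for all nonnegative $F$, $G_0$ and $G_1$.

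Put $\mu(P)=P_0^{\otimes n_0}\otimes P_1^{\otimes n_1}$, and let $K_\beta$ be the convex cone of finite positive combinations of elements of $\mu(V_\beta)$. The set $V_\beta$ is invariant under separate rescaling of $P_0$ and $P_1$. Hence the elements of $K_\beta$ of mass one are the laws generated by finitely many strata. These exhaust $\cP_\beta$, because the mean of a bounded finite-dimensional random vector lies in the convex hull of its range. If $\cT_\beta$ multiplies an array by $e^{\beta T}$, with $T$ the number of treated cases in the set, then $K_\beta=\cT_\beta K_0$.

We shall also need unmatched groups of $j$ subjects. For these we take $\mu(P)=P^{\otimes j}$ and define $K_\beta$ in the same way. Again $K_\beta=\cT_\beta K_0$.

\paragraph{Sufficiency.}
Fix $r_0,r_1\ge1$ with $r_0+r_1=k+1$, and rescale $P_0$ and $P_1$ to have mass one each. Select $k$ rows with $a=0$, one row with $a=1$, $r_0$ columns of $P_0$ and $r_1$ columns of $P_1$. For $r_0$ controls and $r_1$ cases, define $\Delta$ as a product of three determinants. The first is formed from the indicators of the selected rows for all $k+1$ subjects. The second and third are formed from the indicators of the selected columns, for the controls and for the cases respectively. List the resulting functions as $\Delta_1,\Delta_2,\dots$. Each is alternating and vanishes unless exactly one subject is treated. In a stratum of $V_\beta$, Theorem~\ref{thm:alt} therefore gives
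\begin{equation}\label{eq:lin}
E(e^{-bT}\Delta_l\mid X=x)=(e^{-b}-e^{-\beta})E(T\Delta_l\mid X=x)\qquad(b\in\mathbb R).
\end{equation}
By multilinearity, the left side is $r_0!\,r_1!$ times the selected minor of $(P_0,\Lambda_{-b}P_1)$.

\begin{lemma}\label{lem:slope}
In every stratum of $V_\beta$, $E(T\Delta_l\mid X=x)\ne0$ for some $l$.
\end{lemma}

\begin{proof}
Fix $b\ne\beta$. Select $k$ rows with $a=0$ on which $F$ is invertible, and any row with $a=1$. Restricted to these rows, the columns of $P_0$ span a hyperplane $\{(v,c\tr v):v\in\mathbb R^k\}$ with $c\ne0$. Those of $\Lambda_{-b}P_1$ span the different hyperplane $\{(v,e^{\beta-b}c\tr v):v\in\mathbb R^k\}$. A basis of the intersection, together with one further vector from each hyperplane, is a basis of $\mathbb R^{k+1}$. So some basis consists of $r_0$ vectors from the first hyperplane and $r_1$ from the second. By multilinearity, some minor with $r_0$ columns of $P_0$ and $r_1$ columns of $\Lambda_{-b}P_1$ is nonzero. Now apply \eqref{eq:lin}.
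\end{proof}

For part~(b), a regular law in $\cP_\beta$ satisfies $e^{-\beta}=-E\{(1-T)\Delta\}/E(T\Delta)$ and so determines $\beta$. Regularity means that one of a family of linear functionals is nonzero, which is an open condition. Since $n_0+n_1>k$, we can choose $r_y\le n_y$ above, and Lemma~\ref{lem:slope} shows that the law of any single stratum is regular. Mixing a nonregular law with an arbitrarily small amount of such a law makes it regular. This proves density.

For the first half of part~(c), choose $1\le r_y\le r(n_y)$ with $r_0+r_1=k+1$. There are three cases.
\begin{enumerate}[(i)]
\item If $r_0,r_1\ge2$, then $n_y\ge2r_y$, and the set contains two disjoint subsets with $r_0$ controls and $r_1$ cases. Mark quantities from the second subset by a tilde. By \eqref{eq:lin},
\[
E\Big(\sum_le^{-bT}\Delta_l\tilde T\tilde\Delta_l\Big)=(e^{-b}-e^{-\beta})E\Big[\sum_l\{E(T\Delta_l\mid X)\}^2\Big].
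\]
By Lemma~\ref{lem:slope}, $b=\beta$ is the only root.
\item If $r_1=1$ and $k\ge2$, then $n_0\ge2k$. Sum $\Delta\Delta'$ of Section~\ref{sec:id} over all choices of $\phi$ as the indicators of $k$ cells $(0,z)$ and of $\psi$ as the indicators of $k$ values $w$. The untreated block of $P_0$ has rank $k$, so in each stratum some choice has $\det B\ne0$. Thus \eqref{eq:closed} holds for the sum, with positive numerator. If $k=1$, use \eqref{eq:closed} with $\phi=1-A$ and $\psi=1$.
\item If $r_0=1$, interchange cases and controls. This replaces $F$ by $\Lambda_\beta F$ and $\beta$ by $-\beta$, and reduces the claim to~(ii).
\end{enumerate}

\paragraph{Necessity.}
For $r_0,r_1\ge0$, let $\Sigma(r_0,r_1)$ be the set of pairs $(H_0L_0\tr,H_1L_1\tr)$ in which $H_y$ and $L_y$ are nonnegative and have $r_y$ columns. Let $\Sigma$ be the union of these sets over $r_0+r_1\le k$. Taking $F=(H_0,\Lambda_{-\beta}H_1,0)$, $G_0=(L_0,0,0)$ and $G_1=(0,L_1,0)$ shows that
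\begin{equation}\label{eq:closure}
\Sigma\subset\operatorname{cl}V_\beta\quad\text{for every }\beta.
\end{equation}

For part~(a), suppose that $n_0+n_1\le k$. A linear functional of $\mu(P)$ is a polynomial, homogeneous of degree $n_y$ in $P_y$. If it vanishes on $\Sigma$, it vanishes whenever each $P_y$ is nonnegative with at most $n_y$ nonzero entries. Each of its monomials involves at most $n_y$ entries of $P_y$, so all its coefficients are zero. Hence the convex cone generated by $\mu(\Sigma)$ has nonempty interior in the space of arrays that are exchangeable among cases and among controls. By \eqref{eq:closure}, this interior lies in the interior of $\operatorname{cl}K_\beta$, which by convexity is the interior of $K_\beta$, for every $\beta$. Restricting to mass one proves part~(a).

The second half of part~(c) needs two lemmas.

\begin{lemma}\label{lem:poly}
Let $r\ge1$, and let $f$ be a polynomial of degree at most $2r+1$ on the real matrices of a given size. Suppose that $f\ge0$ on matrices with positive entries, and that $f(HL\tr)=0$ for all positive $H$ and $L$ with $r$ columns. Then $f\equiv0$.
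\end{lemma}

\begin{proof}
As $f(HL\tr)$ is a polynomial in $(H,L)$, $f$ vanishes on all matrices of rank at most $r$. We show that if it vanishes on matrices of rank at most $j$, where $j\ge r$, then it vanishes on those of rank at most $j+1$.

Fix positive $H$ and $L$ with $j+1$ columns, and put $f_1(M)=f(HML\tr)$ for square matrices $M$ of order $j+1$. Then $f_1(M_1M_2\tr)=0$ for all real $M_1$ and $M_2$ with $j$ columns, and hence for all complex ones. So $f_1$ vanishes on all complex singular matrices. The determinant is irreducible, and the Nullstellensatz gives $f_1(M)=f_2(M)\det M$ for a polynomial $f_2$.

Let $M=M_1M_2\tr$, where $M_1$ and $M_2$ are positive with $j$ linearly independent columns. Then $f_1(M)=0$ and $f_1\ge0$ near $M$, so the gradient of $f_1$ vanishes at $M$. This gradient is $f_2(M)\adj(M)\tr$, and $\adj(M)\ne0$ because $M$ has rank $j$. Therefore $f_2(M)=0$. Such pairs $(M_1,M_2)$ form a nonempty open set, so $f_2$ also vanishes on all singular matrices, and $(\det M)^2$ divides $f_1$. But $f_1$ has degree at most $2r+1<2(j+1)$, so $f_1\equiv0$. In particular $f(HL\tr)=0$ for all positive $H$ and $L$ with $j+1$ columns, and hence for all real ones.
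\end{proof}

\begin{lemma}\label{lem:common}
Consider either (i) a matched design with $r(n_0)+r(n_1)\le k$, or (ii) unmatched groups of $2k$ subjects with $k\ge2$. There is an array $Q^*$ of mass one that lies in the relative interior of $K_\beta$ for every $\beta$.
\end{lemma}

\begin{proof}
Choose finitely many points of $\mu(\Sigma)$ that span the same linear space as $\mu(\Sigma)$. Let $Q^*$ be their sum, scaled to mass one. By \eqref{eq:closure}, $Q^*\in\operatorname{cl}K_\beta$.

Suppose that $Q^*$ is not in the relative interior of $K_\beta$. Then a nontrivial hyperplane supports the cone at $Q^*$ \citep[Theorems 6.3 and 11.6]{rockafellar1970}. That is, some linear functional $\ell$ is nonnegative on $K_\beta$, is not identically zero there, and has $\ell(Q^*)=0$. It vanishes at each chosen point, and hence on all of $\mu(\Sigma)$. Fix a positive matrix $F$ and define
\[
f(G_0,G_1)=\ell\{\mu(FG_0\tr,\Lambda_\beta FG_1\tr)\}.
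\]
This polynomial is nonnegative on nonnegative pairs. It vanishes whenever $G_y=L_yH_y\tr$ for $y=0,1$, with nonnegative factors that have $r_y$ columns and $r_0+r_1\le k$. We show that $f\equiv0$. As $F$ is arbitrary, $\ell$ then vanishes on $K_\beta$, a contradiction.

In case~(i), $f$ has degree $n_y\le2r(n_y)+1$ in $G_y$. Fix $G_1$ as a product of positive factors with $r(n_1)$ columns. Lemma~\ref{lem:poly} with $r=r(n_0)$ gives $f(\cdot,G_1)\equiv0$. Next fix any positive $G_0$. Lemma~\ref{lem:poly} with $r=r(n_1)$ gives $f(G_0,\cdot)\equiv0$. Hence $f\equiv0$.

In case~(ii), write $f=\sum_{j=0}^{2k}f_j$, where $f_j$ is homogeneous of degree $2k-j$ in $G_0$ and $j$ in $G_1$. The set of pairs on which $f$ was shown to vanish is invariant under rescaling of $G_1$, so every $f_j$ vanishes on it. Taking $(r_0,r_1)=(k,0)$ and $(0,k)$ gives $f_0\equiv f_{2k}\equiv0$. If $f\not\equiv0$, let $j$ be the smallest index with $f_j\not\equiv0$. Then $f_j(G_0,G_1)=\lim_{t\downarrow0}t^{-j}f(G_0,tG_1)$ is nonnegative on nonnegative pairs. Since $k\ge2$ and $1\le j\le2k-1$, we have $r(2k-j)+r(j)\le k$. The argument for case~(i) gives $f_j\equiv0$, a contradiction.
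\end{proof}

In case~(i), the law $Q^*$ belongs to every $\cP_\beta$. This completes the proof of Theorem~\ref{thm:design}. \qed

\subsection{Proof of Theorem~\ref{thm:dr}}

Fix $x$, and write $E_y$ for expectation given $Y=y$ and $X=x$. Put $\bar\phi=(\phi\tr,A)\tr$. Expanding the second determinant in \eqref{eq:delta} gives
\[
E(e^{-\beta_0A_0}\Delta\mid X=x)=k!\det M,\qquad M=\big(E_0(\bar\phi\psi\tr),\ E_1(e^{-\beta_0A}\bar\phi)\big).
\]

If $q$ exists, then \eqref{eq:q} gives $E_0(A-q_x\mid U)=0$. By \eqref{eq:tilt}, whenever the expectations exist,
\begin{equation}\label{eq:left}
E_0\{(A-q_x)f(W)\}=0,\qquad E_1\{e^{-\beta_0A}(A-q_x)\}=0.
\end{equation}

Now suppose that $h$ exists. Taking $f=1-A$ in \eqref{eq:tilt} shows that $\rho(U,x,1)$ is the ratio of $P(A=0\mid U,X=x,Y=1)$ to $P(A=0\mid U,X=x,Y=0)$. By Bayes' rule, \eqref{eq:h} and Assumption~\ref{a:proxy}(a),
\[
P(Y=1\mid U,X=x)\,\rho(U,x,1)=P(Y=0\mid U,X=x)\,E_0\{h(0,W,x)\mid U\}.
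\]
Multiply both sides by $E_0\{f(A,Z)\mid U\}$ and average over $U$ given $X=x$. On the left use \eqref{eq:tilt}. On the right use the independence of $W$ and $(A,Z)$ given $U$ among controls. This yields
\begin{equation}\label{eq:right}
E_1\{e^{-\beta_0A}f(A,Z)\}=E_0\{h_xf(A,Z)\}.
\end{equation}

If $q_x=\alpha\tr\phi$, then \eqref{eq:left} gives $(-\alpha\tr,1)M=0$. If $h_x=\gamma\tr\psi$, then \eqref{eq:right} gives $M(-\gamma\tr,1)\tr=0$. Either way $\det M=0$, which proves part~(a).

If both functions exist, \eqref{eq:right} and then \eqref{eq:left} give $M=E_0\{(\phi\tr,q_x)\tr(\psi\tr,h_x)\}$. By row and column operations, $\det M=\det E_0(vw\tr)$, where $v=(\phi\tr,q_x-\alpha\tr\phi)\tr$ and $w=(\psi\tr,h_x-\gamma\tr\psi)\tr$ for any $\alpha$ and $\gamma$. Andr\'eief's identity and the Cauchy--Schwarz inequality give
\[
(\det M)^2\le\det E_0(vv\tr)\det E_0(ww\tr).
\]
By Hadamard's inequality, each factor is at most the product of its diagonal entries. This proves part~(b). \qed

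\subsection{Proof of Theorem~\ref{thm:eff}}

Since $K_\beta=\cT_\beta K_0$, it suffices to prove part~(a) for $\beta=0$. The entries of $g$ have mean zero by Theorem~\ref{thm:alt} and the independence of subjects given the stratum.

Conversely, pairing with $\mu(P)$ is a linear bijection from symmetric functions to polynomials that are homogeneous of degree $n_y$ in $P_y$ for $y=0,1$. If a function has mean zero on $\cP_0$, its polynomial vanishes on $V_0$. It then vanishes whenever the matrix $(P_0,P_1)$ has rank at most $k$. By the second fundamental theorem of invariant theory \citep{bruns1988}, the ideal of such polynomials is generated by the minors of order $k+1$. Each minor is homogeneous in $P_0$ and in $P_1$, so our polynomial is a linear combination of minors multiplied by monomials of complementary degrees. As in the proof of Theorem~\ref{thm:design}, a minor is proportional to the polynomial of an alternating product of indicator determinants. A monomial is the polynomial of an indicator function of the remaining subjects. The function thus lies in the span of $g$.

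For part~(b), let $Q$ be the true law. By part~(a), the linear span of $K_0$ consists of the exchangeable arrays orthogonal to $g$. By hypothesis, $\cT_{-\beta_0}Q$ is interior to $K_0$ within that span. So for $(Q',\beta)$ near $(Q,\beta_0)$, with $Q'$ exchangeable among cases and among controls,
\[
Q'\in\cP_\beta\quad\text{if and only if}\quad E_{Q'}(e^{-\beta T}g)=0.
\]
By regularity, the closed form is continuous at $Q$, so laws of the model near $Q$ have $\beta$ near $\beta_0$. Locally, the model is therefore the multinomial model for unordered sets defined by this moment restriction.

The matrix $\Omega$ is nonsingular, because $Q$ has full support and the entries of $g$ are linearly independent. To see that $\Gamma\ne0$, take the function $\Delta$ in the definition of regularity, and let $T'$ count the treated cases among its $k+1$ subjects. The symmetrization of $e^{-\beta T'}\Delta$ equals $e^{-\beta T}c(\beta)\tr g$ with $c(\beta)$ smooth. Differentiating its mean at $\beta_0$ gives $c(\beta_0)\tr\Gamma=e^{-\beta_0}E(T'\Delta)\ne0$. For a multinomial model defined by smooth moment restrictions with $\Omega$ nonsingular and $\Gamma\ne0$, the efficiency bound is $(\Gamma\tr\Omega^{-1}\Gamma)^{-1}$, and the optimally weighted moment estimator attains it \citep{chamberlain1987}. \qed

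\subsection{Proof of Theorem~\ref{thm:minimax}}

Let $m=2k+1$ for $\cM$ and $m=k+1$ for $\cM_+$. Put $R=n\min\{1,(n/J)^{m-1}\}$. We show that the minimax risk is of order $\min(1,1/R)$, which is the stated rate. Below, $c$ and $C$ denote positive constants that depend only on $k$ and $\delta$, and $N_x$ is the number of subjects in stratum $x$.

\paragraph{Upper bound.}
Since $|\beta_0|\le1$, we may assume that $n\ge m$. Using only $X_1,\dots,X_n$, divide each stratum into $\lfloor N_x/m\rfloor$ disjoint groups of size $m$. Let $D$ be the total number of groups.

From the first $k+1$ subjects of a group, form the counts of Example~\ref{eg:mh}, and put $u=t_{11}\det t_{00}$ and $v=t_{10}\tr\adj(t_{00})t_{01}$. Then $e^{-\beta}u-v=e^{-\beta T}\Delta$, where $\Delta$ is the product of the determinants formed from the vectors $\{(1-A)e_Z\tr,A\}\tr$ and $\{(1-Y)e_W\tr,Y\}\tr$ of these subjects. Andr\'eief's identity and Theorem~\ref{thm:alt} give, in stratum $x$,
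\[
E(u)=(k+1)!\,p_{11}(x)\det p_{00}(x),\qquad E(v)=e^{-\beta_0}E(u).
\]
For $\cM$, multiply $u$ and $v$ by $\det t_{00}$ computed from the other $k$ subjects of the group. This factor has mean $k!\det p_{00}(x)$. In both classes, $u$ and $v$ are now bounded, $E(u)\ge c$ and $E(v)=e^{-\beta_0}E(u)$.

Let $\bar u$ and $\bar v$ be the averages over groups. Let $\hat\beta$ minimize $|e^{-\beta}\bar u-\bar v|$ over $|\beta|\le1$, with $\hat\beta=0$ if $D=0$. Condition on $X_1,\dots,X_n$, and put $\xi=e|\bar u-E\bar u|+|\bar v-E\bar v|$. For $|\beta|\le1$, the quantity $e^{-\beta}\bar u-\bar v$ is within $\xi$ of $(e^{-\beta}-e^{-\beta_0})E\bar u$. Hence $c|e^{-\hat\beta}-e^{-\beta_0}|\le2\xi$. The groups are conditionally independent, so the conditional mean squared error is at most $C\min(1,1/D)$.

It remains to control $D$. Removing subject $i$ lowers $D$ by one if $m$ divides $N_{X_i}$, and otherwise leaves it unchanged. The squared changes therefore sum to at most $mD$. The Efron--Stein inequality \citep[Theorem 3.1]{boucheron2013} gives $\var(D)\le mE(D)$. By Chebyshev's inequality, $E\min(1,1/D)\le(2+4m)/E(D)$.

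Next, $\lfloor N_x/m\rfloor\ge N_xI(N_x\ge m)/(2m)$, and the strata with $P(X=x)\ge1/(2J)$ have total probability at least $1/2$. Therefore
\[
E(D)\ge\frac n{4m}P\big[\mathrm{Bin}\{n-1,1/(2J)\}\ge m-1\big]\ge\frac n{4m}\{1-e^{-n/(4mJ)}\}^{m-1}\ge cR.
\]
For the middle inequality, split the $n-1$ trials into $m-1$ blocks of size at least $n/(2m)$, and require a success in each. This proves the upper bound.

\paragraph{Lower bound.}
Take $\mu(P)=P^{\otimes(m-1)}$, and let $\mathcal H$ be the linear span of $K_0$. We first find strata $P^{(1)},\dots,P^{(L)}$ in $V_0$, each of mass one, and an array $Q^*$ of mass one, such that
\begin{enumerate}[(i)]
\item the arrays $\mu(P^{(l)})$ span $\mathcal H$;
\item $Q^*=\sum_l\lambda_l\mu(P^{(l)})$ with every $\lambda_l>0$;
\item $\cT_{-\beta}Q^*\in\mathcal H$ for every $\beta$;
\item for $\cM_+$, every $P^{(l)}$ has $\det p_{00}>0$.
\end{enumerate}

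For $\cM$, take $Q^*$ from Lemma~\ref{lem:common}(ii). Property~(iii) holds because $Q^*\in K_\beta=\cT_\beta K_0$. Since $Q^*$ is in the relative interior of $K_0$, we can subtract from it a small multiple of the sum of a spanning family in $\mu(V_0)$ and remain in $K_0$. This gives (i) and~(ii).

For $\cM_+$ we have $m-1=k$. The condition $\det p_{00}>0$ defines a nonempty open set of parameters $(F,G_0,G_1)$. A homogeneous polynomial of degree $k$ that vanishes on the corresponding strata vanishes whenever $(P_0,P_1)$ has rank at most $k$. In particular it vanishes on matrices with at most $k$ nonzero entries, so it is zero. Hence the images of these strata under $\mu$ span all exchangeable arrays. Take a finite spanning family, and let $Q^*$ be its average. Then (i)--(iv) hold.

By (i) and (iii), a linear right inverse provides smooth functions $\lambda_l(\beta)$ with $\lambda_l(0)=\lambda_l$ and
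\[
\cT_{-\beta}Q^*=\sum_l\lambda_l(\beta)\mu(P^{(l)}).
\]
They are positive on an interval $|\beta|\le\epsilon_0$, where $0<\epsilon_0\le1$. Let $P^{(l)}_\beta\in V_\beta$ be obtained from $P^{(l)}$ by multiplying by $e^{\beta ay}$ and normalizing. Applying $\cT_\beta$ to the last display gives
\begin{equation}\label{eq:match}
\sum_lw_l(\beta)\,(P^{(l)}_\beta)^{\otimes(m-1)}=Q^*\qquad(|\beta|\le\epsilon_0),
\end{equation}
with smooth positive weights $w_l(\beta)$ that sum to one. Let $\delta_0(k)>0$ be the smallest value of $p_{11}$ and $|\det p_{00}|$ over these strata, over $|\beta|\le\epsilon_0$ and over both constructions. Reweighting by $e^{\beta ay}$ does not change the sign of $\det p_{00}$.

Define a prior $\Pi_\beta$ as follows. The covariate $X$ is uniform on $J$ values, and each stratum independently receives the law $P^{(l)}_\beta$ with probability $w_l(\beta)$. For $\delta\le\delta_0(k)$, this prior is supported on the class in question.

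Compare the marginal laws of the data under $\Pi_0$ and $\Pi_\epsilon$, where $0<\epsilon\le\epsilon_0$. Given $X_1,\dots,X_n$, the strata are independent. By \eqref{eq:match}, a stratum with $N_x<m$ has the same law under both priors. For a stratum with $N_x\ge m$, revealing its index $l$ can only increase the Kullback--Leibler divergence. That divergence is therefore at most
\[
\mathrm{KL}\{w(0),w(\epsilon)\}+N_x\max_l\mathrm{KL}(P_0^{(l)},P_\epsilon^{(l)})\le CN_x\epsilon^2,
\]
because all the probabilities involved are positive and smooth in $\beta$. The total divergence is at most
\[
C\epsilon^2E\Big\{\sum_xN_xI(N_x\ge m)\Big\}=C\epsilon^2n\,P\{\mathrm{Bin}(n-1,1/J)\ge m-1\}\le C\epsilon^2R,
\]
where the last step is a union bound over subsets of $m-1$ trials.

Take $\epsilon^2=c\min(1,1/R)$ with $c$ small. By Pinsker's inequality, the two marginal laws are within $1/2$ in total variation. Every test between them then has error probabilities that sum to at least $1/2$. Applying this to the test $\hat\beta>\epsilon/2$ shows that any estimator has Bayes risk at least $\epsilon^2/16$ under one of the two priors. This proves the lower bound. \qed

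\end{document}
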